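\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\lrc{\lambda_{rc}}
\def\lrr{\lambda_{rr}}
\def\lcc{\lambda_{cc}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\PG}{PG}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Resolvable Triple Arrays without Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gordeev and \"Ohman combined symmetric and resolvable 2-designs to obtain an infinite family of non-extremal unordered triple arrays, one for each prime power $q$.
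Their proof depends on the theorem of Denniston and Beutelspacher that $\PG(3,q)$ has a packing.
We give a short proof that uses only the incidence axioms of a projective plane.
Its one geometric step is that a triangle is determined by a side and the two adjacent angles.

For $q=3$, the resulting array can be ordered by hand.
This gives a $(13\times 40,130)$-triple array, whose existence Gordeev and \"Ohman left open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fill the cells of an $r\times c$ array with $v$ symbols, using all symbols equally often and repeating none within a row or a column.
The result is an $(r\times c,v)$-\textit{triple array} if each of the following numbers is independent of the rows and columns chosen:
\begin{enumerate}
\item[(RC)] the number of symbols shared by a row and a column,
\item[(RR)] the number of symbols shared by two different rows,
\item[(CC)] the number of symbols shared by two different columns.
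\end{enumerate}

These designs go back to Agrawal~\cite{agrawal}.
When $v>\max(r,c)$, they satisfy $v\geq r+c-1$, see Bagchi~\cite{bagchi} and McSorley, Phillips, Wallis and Yucas~\cite{mpwy}.
A triple array is \textit{extremal} if equality holds, and \textit{non-extremal} if $r+c-1<v<rc$.
Infinite families have been found by Preece, Wallis and Yucas~\cite{pwy}, by Nilson and Cameron~\cite{nc}, and recently by Bagchi and Bagchi~\cite{bb}, and all three are extremal.
The first non-extremal example, with parameters $(7\times15,35)$, appeared in~\cite{mpwy}.
Yucas~\cite{yucas} explained it in terms of the Fano plane and a resolution of $\PG(3,2)$.

Gordeev and \"Ohman~\cite{go} developed this explanation into a method.
They work with \textit{unordered} triple arrays, which record the contents of each row and column but not the positions of the symbols.
Their main contribution is the first general construction of such arrays that reaches non-extremal parameters.
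The following theorem states the construction and the non-extremal family that it yields.
All terms are defined in Section~\ref{sec:prelim}.

\begin{theorem}[{Gordeev and \"Ohman~\cite[Proposition~5.2 and Theorem~5.16]{go}}]\label{thm:main}
\leavevmode
\begin{enumerate}[(a)]
\item A symmetric 2-$(r,e,\lambda)$ design and a resolution of a 2-$(c,e,\lcc)$ design into $r$ parallel classes together give a resolvable $(r\times c,rc/e)$-unordered triple array.
\item For every prime power $q$, a resolvable $(r\times c,v)$-unordered triple array exists with
\begin{equation}\label{eq:family}
r=q^2+q+1,\qquad c=(q+1)(q^2+1),\qquad v=(q^2+1)(q^2+q+1).
\end{equation}
\end{enumerate}
\end{theorem}

The parameters~\eqref{eq:family} are non-extremal, since $r+c-1=(q+1)r$ while $v=(q^2+1)r$.

Part~(a) is a brief count, and the difficulty lies in part~(b).
In~\cite{go}, part~(b) is deduced from the existence of a \textit{packing} of $\PG(3,q)$, that is, a resolution of its design of points and lines.
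Denniston~\cite{denniston} constructed packings by means of the Klein quadric, and Beutelspacher~\cite{beutelspacher} by embedding the space in one over $\F_{q^2}$; see~\cite[Section~1.1]{ht} for an account.
We know of no other proof of part~(b) in the literature on triple arrays.

Here we show that packings are not needed.
The proof in~\cite{go} already uses a projective plane for the rows, and the same plane can supply the symbols and the columns too.
We number the lines through each point arbitrarily and call the difference of two such numbers an \textit{angle}.
Condition~(CC) then becomes the angle-side-angle rule for triangles.
The argument involves no coordinates, spreads or quadrics, and it applies to every finite projective plane.

Two ingredients should be credited to others.
The count behind part~(a), which we include in full, is that of~\cite{go}, following~\cite{yucas}.
Further, our columns describe a resolvable 2-design with the parameters of $\PG(3,q)$, and the idea of building such designs from a plane is, to our recollection, due to Lorimer~\cite{lorimer}.
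We have not been able to consult that paper.
Our design may well be one of his, and we claim no novelty for it.
What we offer is the direct proof of Theorem~\ref{thm:main}, and an application: with a suitable choice of angles, the array for $q=3$ can be ordered, which solves~\cite[Problem~9.3]{go}.
We do not revisit the computational results of~\cite{go}.

Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:constr} contains the whole proof of Theorem~\ref{thm:main}.
The later sections are supplements.
In Section~\ref{sec:converse}, a converse to the count recovers two further theorems of~\cite{go}.
Section~\ref{sec:13x40} presents the $(13\times40,130)$-triple array, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{2-designs and planes}

A \textit{2-$(n,e,\lambda)$ design}, where $2\leq e<n$, consists of $n$ \textit{points} and a collection of $e$-sets of points, called \textit{blocks}, such that every two points lie in exactly $\lambda$ blocks.
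It is \textit{symmetric} if there are $n$ blocks.
In that case every point lies in $e$ blocks and every two blocks share $\lambda$ points, see~\cite{bjl}.
A \textit{resolution} splits the blocks of a design into \textit{parallel classes}, each of which covers every point exactly once.

A \textit{projective plane of order $q$} is a symmetric 2-$(q^2+q+1,q+1,1)$ design, and its blocks are called \textit{lines}.
We write $xy$ for the line through two distinct points $x$ and $y$.
For a prime power $q$, the one- and two-dimensional subspaces of $\F_q^3$ form such a plane, $\PG(2,q)$.
An \textit{affine plane of order $q$} is a 2-$(q^2,q,1)$ design, and it has exactly one resolution.

\subsection{Unordered triple arrays}

The following notions are taken from~\cite{go}.

\begin{definition}\label{def:UTA}
An $(r\times c,v)$-\textit{unordered triple array} consists of $r$ \textit{row-sets} of size $c$ and $c$ \textit{column-sets} of size $r$, drawn from a set of $v$ symbols, with the following properties for some constants $e,\lrc,\lrr,\lcc$.
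Every symbol lies in $e$ row-sets and in $e$ column-sets.
A row-set and a column-set share $\lrc$ symbols, two row-sets share $\lrr$ symbols, and two column-sets share $\lcc$ symbols.

The array is \textit{resolvable} if its symbols split into $r$ \textit{groups} of a common size $k$, so that every row-set is a union of groups and every column-set meets every group exactly once.
\end{definition}

Double counting gives
\begin{equation}\label{eq:params}
\lrc=e=\frac{rc}{v},\qquad \lrr=\frac{c(e-1)}{r-1},\qquad \lcc=\frac{r(e-1)}{c-1}.
\end{equation}
The definition of resolvability in~\cite{go} also asks that $c/e$ and $e(e-1)/(r-1)$ be integers.
This is automatic: the first is $k$, and the second is the number $\lrr/k$ of groups common to two row-sets.

The \textit{column design} has the column-sets as points, and each symbol contributes the block of all column-sets containing it.
To \textit{order} an unordered triple array is to find a triple array whose rows and columns have the prescribed contents.
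A triple array is \textit{resolvable} if it is an ordering of a resolvable unordered triple array.

\section{Unordered triple arrays via angles}\label{sec:constr}

\subsection{The row-sets}

We first let a symmetric design take care of every condition that involves a row.

\begin{lemma}\label{lm:rows}
Let $P$ be the point set of a symmetric 2-$(r,e,\lambda)$ design, and let $V$ be a disjoint union of $k$-sets $V_p$, $p\in P$.
Suppose that $C_1,\dots,C_c\subseteq V$ satisfy the following conditions:
\begin{enumerate}
\item[\textup{(C1)}] every $C_j$ meets every $V_p$ exactly once,
\item[\textup{(C2)}] every symbol of $V$ lies in exactly $e$ of the sets $C_j$,
\item[\textup{(C3)}] every two of the sets $C_j$ share exactly $\lcc$ symbols.
\end{enumerate}
Then the sets $R_N:=\bigcup_{p\in N}V_p$, where $N$ runs over the blocks, and the sets $C_j$ are the row-sets and column-sets of a resolvable $(r\times c,rk)$-unordered triple array.
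\end{lemma}

\begin{proof}
By (C1) we have $|C_j|=r$.
Counting the incidences between the sets $C_j$ and the symbols of one group $V_p$ gives $c=ek$.
Since $R_N$ consists of $e$ groups, $|R_N|=c$ and $|R_N\cap C_j|=e$.
Every point lies in $e$ blocks, so every symbol lies in $e$ row-sets.
Two blocks share $\lambda$ points, so two row-sets share $\lambda k$ symbols.
\end{proof}

\subsection{The column-sets}

Let $\Pi$ be a projective plane of order $q$ with point set $P$.
At each point $x$, choose any bijection $\ell_x$ from the lines through $x$ to an abelian group $G$ of order $q+1$, for instance $\Z_{q+1}$.
The \textit{angle} between lines $L$ and $M$ through $x$ is
\[
\angle_x(L,M):=\ell_x(L)-\ell_x(M).
\]
Thus the angle and either line determine the other line, and the angle is zero exactly when $L=M$.

\begin{construction}[Angle construction]\label{constr:angle}
The symbols are the points $p$ of $\Pi$ and the pairs $(p,L)$ in which $L$ is a line not through $p$.
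They are divided into the groups
\[
V_p:=\{p\}\cup\{(p,L)\,:\,p\notin L\},\qquad p\in P.
\]
The column-sets are $C_\infty:=P$ and, for every point $x$ and every non-zero $d\in G$,
\[
C_{x,d}:=\{x\}\cup\{(p,L)\,:\,x\in L,\ p\notin L,\ \angle_x(L,xp)=d\}.
\]
\end{construction}

Each group has size $k=q^2+1$, and the number of column-sets is $1+q(q^2+q+1)=(q+1)(q^2+1)$.

\begin{proposition}\label{prop:angle}
The sets in Construction~\ref{constr:angle} satisfy \textup{(C1)--(C3)} with $e=q+1$ and $\lcc=1$.
\end{proposition}

\begin{proof}
(C1) We have $C_\infty\cap V_p=\{p\}$ and $C_{p,d}\cap V_p=\{p\}$.
If $x\neq p$, then exactly one line $L$ through $x$ has $\angle_x(L,xp)=d$.
It misses $p$ because $d\neq0$, so $C_{x,d}\cap V_p=\{(p,L)\}$.

(C2) The symbol $p$ lies in $C_\infty$ and in the $q$ sets $C_{p,d}$.
The symbol $(p,L)$ lies in one set $C_{x,d}$ for each of the $q+1$ points $x$ of $L$.

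(C3) For a fixed point $x$, any two of the sets $C_\infty$ and $C_{x,d}$, $d\neq0$, share only $x$.
For $x\neq y$, a symbol common to $C_{x,d}$ and $C_{y,d'}$ must be a pair $(p,L)$ with $L=xy$.
The angle $d$ prescribes the line $xp$, and the angle $d'$ prescribes the line $yp$.
Neither prescribed line is $L$, so they meet $L$ only in $x$ and in $y$, respectively.
Hence they meet each other in exactly one point $p$, this point is not on $L$, and $(p,L)$ is the unique common symbol.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), apply Lemma~\ref{lm:rows} with the parallel classes, indexed by $P$ in any way, as the groups, and with $C_j$ the set of blocks through the $j$th point of the resolvable design.
For (b), apply Lemma~\ref{lm:rows} and Proposition~\ref{prop:angle}, using the plane $\PG(2,q)$ in both.
\end{proof}

\begin{remark}
The same proof gives part~(b) whenever a projective plane of order $q$ exists.
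It does not produce a packing, since the column design need not be $\PG(3,q)$.
The theorem prescribes only the parameters of that design, and this freedom is the source of the simplification.
\end{remark}

\section{Recognizing resolvable triple arrays}\label{sec:converse}

Condition (C1) is also necessary for the conclusion of Lemma~\ref{lm:rows}.
Resolvability can therefore be read off from the rows alone.

\begin{proposition}\label{prop:converse}
Suppose that the symbols of an $(r\times c,v)$-unordered triple array with $e<r$ split into $r$ groups of equal size, and that every row-set is a union of groups.
Then the array is resolvable.
\end{proposition}

\begin{proof}
The groups have size $k=v/r=c/e$, so each row-set contains $e$ of them.
Let $A$ be the $r\times r$ incidence matrix of row-sets against groups.
Then $kAA^{\top}=(c-\lrr)I+\lrr J$, where $J$ is the all-ones matrix.
By~\eqref{eq:params} we have $\lrr<c$, so this matrix is positive definite and $A$ is invertible.
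If the vector $m$ lists the sizes of the intersections of a column-set with the groups, then $Am=\lrc\mathbf{1}=e\mathbf{1}=A\mathbf{1}$.
Hence $m=\mathbf{1}$.
\end{proof}

This covers two theorems that are proved separately in~\cite{go}.

\begin{corollary}[{\cite[Theorem~8.3]{go}}]\label{cor:affine}
For $q\geq2$, every $((q+1)\times q^2,q(q+1))$-unordered triple array is resolvable.
Up to isomorphism, these arrays correspond bijectively to the affine planes of order $q$.
\end{corollary}

\begin{proof}
Since $e=r-1$, the complements of the row-sets partition the symbols into $r$ groups of size $q$, and Proposition~\ref{prop:converse} applies.
As $\lcc=1$, the column design is an affine plane.
It determines the array, because the row-sets are the complements of its parallel classes.
Every affine plane occurs, by the construction for Theorem~\ref{thm:main}(a) with the symmetric 2-$(q+1,q,q-1)$ design.
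\end{proof}

The \textit{Paley triple arrays} of~\cite{pwy} have parameters $(q\times(q+1),2q)$, and their symbols form two copies $\F_q\cup\F_q'$ of the field.
They depend on two non-zero elements $a,b\in\F_q$.
By definition, the row indexed by $w\in\F_q$ contains the symbols $(w-Q_0/a)\cup(w+N_0/b)'$, where $Q_0$ and $N_0$ are the sets of squares and of non-squares, each with $0$ included.
For $q\equiv3\pmod 4$, the arrays of types 1--4 are those in which $ab$ is a square.

\begin{corollary}[{\cite[Theorem~6.1]{go}}]
For $q\equiv3\pmod4$, the Paley triple arrays of types 1--4 are resolvable.
\end{corollary}

\begin{proof}
Here $-b/a$ is a non-square, so $-Q_0/a=N_0/b$.
Every row is thus a union of pairs $\{z,z'\}$, and Proposition~\ref{prop:converse} applies.
\end{proof}

\section{A resolvable \texorpdfstring{$(13\times40,130)$}{(13 x 40, 130)}-triple array}\label{sec:13x40}

Gordeev and \"Ohman tried by computer, without success, to order unordered triple arrays with the parameters~\eqref{eq:family} for $q=3$, see~\cite[Section~7.6]{go}.
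In Construction~\ref{constr:angle}, the angles can be chosen to respect a cyclic group of order $13$, and then only $40$ of the $520$ cells have to be filled.

\begin{theorem}\label{thm:13x40}
There is a resolvable $(13\times40,130)$-triple array.
\end{theorem}

\begin{proof}
Let $D:=\{0,1,3,9\}\subseteq\Z_{13}$.
Every non-zero $x\in\Z_{13}$ can be written in exactly one way as $a-b$ with $a,b\in D$, and the value $a=a(x)$ is as follows:
\[
\begin{array}{c|cccccccccccc}
x    &1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
a(x) &1&3&3&0&1&9&3&9&9&0&1&0
\end{array}
\]
The lines $L_m:=D+m$ therefore form a projective plane of order $3$ on $\Z_{13}$.
For $G$ we take the set $D$, made into a Klein four-group with identity $0$ and operation $\oplus$.
Thus $a\oplus a=0$, and any two of $1,3,9$ combine to give the third.
For $x\in L_m$, put $\ell_x(L_m):=x-m\in D$.

Consider the unordered triple array given by Construction~\ref{constr:angle} and Lemma~\ref{lm:rows}.
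Its rows are indexed by the lines, and its columns by $\infty$ and the pairs $(x,d)$ with $d\in\{1,3,9\}$.
The translations of $\Z_{13}$ preserve angles, so they act on this array, fixing $\infty$ and the coordinate $d$.

Every symbol of $V_0$ belongs to the four rows $L_{-t}$, $t\in D$.
The symbol $0$ belongs to the columns $\infty$, $(0,1)$, $(0,3)$ and $(0,9)$.
The line joining $x$ to $0$ has label $a(x)$ at $x$, so the symbol $(0,L_m)$ belongs to the four columns
\[
\bigl(x,\ (x-m)\oplus a(x)\bigr),\qquad x\in L_m.
\]
The left half of Table~\ref{tbl:13x40} matches the four rows of each symbol of $V_0$ with its four columns.
Place each of these ten symbols in the four cells so obtained, and translate the $40$ placements by all elements of $\Z_{13}$.
Then every symbol is placed exactly once in each row and each column to which it belongs, and nowhere else.

It remains to see that every cell receives exactly one symbol.
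The cells fall into $40$ orbits of size $13$.
One orbit is the column $\infty$, and the orbit of the cell in row $L_{-t}$ and column $(x,d)$ is identified by the pair $(x+t,d)$.
The right half of Table~\ref{tbl:13x40} lists the orbits of our $40$ placements, and each orbit occurs exactly once.
\end{proof}

\begin{table}[!ht]
\[
\begin{array}{|c|cccc|cccc|}
\hline
 & \multicolumn{4}{c|}{\text{Column $(x,d)$ used in row $L_{-t}$}} & \multicolumn{4}{c|}{\text{Orbit $(x+t,d)$}}\\
\text{Symbol} & t=0 & t=1 & t=3 & t=9 & t=0 & t=1 & t=3 & t=9\\
\hline
0          & \infty & (0,3)  & (0,9)  & (0,1)  & \infty & (1,3)  & (3,9)  & (9,1)\\
\hline
(0,L_1)    & (2,9)  & (10,9) & (1,1)  & (4,3)  & (2,9)  & (11,9) & (4,1)  & (0,3)\\
(0,L_3)    & (6,1)  & (12,9) & (4,1)  & (3,3)  & (6,1)  & (0,9)  & (7,1)  & (12,3)\\
(0,L_9)    & (5,3)  & (9,9)  & (10,1) & (12,3) & (5,3)  & (10,9) & (0,1)  & (8,3)\\
\hline
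(0,L_2)    & (5,9)  & (2,3)  & (3,9)  & (11,3) & (5,9)  & (3,3)  & (6,9)  & (7,3)\\
(0,L_6)    & (2,1)  & (7,9)  & (6,9)  & (9,1)  & (2,1)  & (8,9)  & (9,9)  & (5,1)\\
(0,L_5)    & (6,3)  & (1,3)  & (8,1)  & (5,1)  & (6,3)  & (2,3)  & (11,1) & (1,1)\\
\hline
(0,L_7)    & (3,1)  & (10,3) & (7,3)  & (8,3)  & (3,1)  & (11,3) & (10,3) & (4,3)\\
(0,L_8)    & (9,3)  & (11,9) & (4,9)  & (8,9)  & (9,3)  & (12,9) & (7,9)  & (4,9)\\
(0,L_{11}) & (1,9)  & (11,1) & (7,1)  & (12,1) & (1,9)  & (12,1) & (10,1) & (8,1)\\
\hline
\end{array}
\]
\caption{Forty placements whose translates modulo $13$ form a $(13\times40,130)$-triple array.
They were found by also requiring invariance under multiplication of $m$, $t$, $x$ and $d$ by $3$.}
\label{tbl:13x40}
\end{table}

\section{Concluding remarks}\label{sec:concl}

Gordeev and \"Ohman conjecture that a triple array with the parameters~\eqref{eq:family} exists for every prime power $q$, see~\cite[Conjecture~9.2]{go}.
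The case $q=2$ is the array of~\cite{mpwy}, and Theorem~\ref{thm:13x40} settles $q=3$, to our knowledge for the first time.
We have not proved the conjecture for any larger $q$.
Construction~\ref{constr:angle} provides many candidates, since the labels at different points can be chosen independently.

\begin{question}
For every prime power $q\geq4$, can the angles in $\PG(2,q)$ be chosen so that the resulting unordered triple array can be ordered?
\end{question}

The labelling in Section~\ref{sec:13x40} makes sense for any cyclic planar difference set $D$ and any abelian group structure on $D$.
An ordering invariant under translations is then determined by a single row, which suggests a narrower search.

\begin{question}
For which $q$ does some such labelling admit an ordering invariant under $\Z_{q^2+q+1}$?
\end{question}

\end{document}
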